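\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amssymb,mathtools}
\usepackage[british]{babel}
\usepackage[margin=3.3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem*{ques*}{Question}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\operatorname{K}}
\newcommand{\R}{\operatorname{R}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\D}{\mathbb{D}}

\title[Biquotients and vector bundles of non-negative curvature]{Cohomogeneity one manifolds as biquotients and vector bundles of non-negative curvature}
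\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C20, 57S15, 19L47}
\keywords{Non-negative sectional curvature, vector bundle, cohomogeneity one manifold, biquotient, equivariant K-theory}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Amann, Gonz\'alez-\'Alvaro and Zibrowius on non-negatively curved metrics on stabilized vector bundles over cohomogeneity one manifolds. The manifolds concerned turn out to be biquotients of the form $(G\times\s^3)/L$. The metrics then come from O'Neill's formula, and the necessary K-theory from three Gysin sequences.

The argument also strengthens the theorem. Complex bundles can be treated in rank difference one and without extra hypotheses on the groups, and two copies of a real bundle always suffice.
\end{abstract}

\maketitle

\section*{Introduction}

By the Soul Theorem \cite{CG72}, a complete open manifold of non-negative sectional curvature is the total space of a vector bundle over a closed manifold of non-negative curvature. Which bundles occur in this way is understood over very few bases, see for example \cite{GZ00,GZ11,She26}. The following version of the problem is more accessible.

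\begin{ques*}[Stable converse to the Soul Theorem]
Given a vector bundle $E$ over a closed manifold of non-negative curvature, does $E\times\rr^k$ admit non-negative curvature for some $k$?
\end{ques*}

The answer is positive over spheres \cite{Rig78} and over many other homogeneous spaces \cite{Gon17,GAZ21}. Amann, Gonz\'alez-\'Alvaro and Zibrowius \cite{AGZ22} took up the question for cohomogeneity one manifolds of the following kind.
\begin{equation}\tag{$\ast$}\label{star}
\parbox{0.86\linewidth}{A compact connected Lie group $G$ acts smoothly on a closed connected manifold $M$, and $M/G$ is an interval. In the group diagram $(G,H,K_-,K_+)$, the groups $H$ and $K_\pm$ are connected and $K_\pm/H\cong S^1$.}
\end{equation}
The action need not be effective. The last condition says that both singular orbits have codimension two, and it implies $\rk K_\pm=\rk H+1$. Our aim is a short proof of their main theorem, in the sharper form below. Curvature always means sectional curvature, and all metrics are complete.

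\begin{main}\label{thm:A}
Suppose that $M$ satisfies \eqref{star} and that $\rk G-\rk K_\pm\leq 1$.
\begin{enumerate}
\item For each complex vector bundle $E$ over $M$, the manifold $E\times\rr^k$ admits a metric of non-negative curvature for some $k$.
\item For each real vector bundle $E$ over $M$, the manifold $(E\oplus E)\times\rr^k$ admits a metric of non-negative curvature for some $k$.
\end{enumerate}
\end{main}

This contains \cite[Theorem~A]{AGZ22}. There, Part~(1) is proved under three further assumptions: $\rk G=\rk K_\pm$, the group $\pi_1(G)$ is torsion-free, and the commutator subgroups of $K_\pm$ are products of simply-connected groups and odd special orthogonal groups. Part~(2) is proved there for the Whitney sum of an unspecified number $q>0$ of copies of $E$. Among the manifolds to which Part~(1) now also applies are those with diagram $(G,\{e\},K_-,K_+)$, where $K_\pm$ are any two circles in a group $G$ of rank two.

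We keep the overall strategy of \cite{AGZ22}, which is to show that $G$-vector bundles admit non-negative curvature and that every bundle is stably equivariant. The second step takes the following form.

\begin{main}\label{thm:B}
Suppose that $M$ satisfies \eqref{star}, that $\rk G-\rk K_\pm\leq 1$, and that $\pi_1(G)$ is torsion-free. Then for each complex vector bundle $E$ over $M$, some sum $E\oplus\cc^k$ is isomorphic to the underlying bundle of a complex $G$-vector bundle.
\end{main}

Let us compare the two proofs. In \cite{AGZ22}, the metrics come from the gluing construction of Grove and Ziller \cite{GZ00}. Part~(1) rests on Carlson's study of the K-theory of cohomogeneity one actions \cite{Car22}. Part~(2) has a separate proof, which passes through the Atiyah--Segal completion theorem and the Chern character to an analysis of pure Sullivan models.

We replace all of this by one observation. The two circles $K_\pm/H$ lie in the compact group $N_G(H)/H$, so they can be conjugated into a common torus, and this exhibits $M$ as a quotient
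\[
M\cong (G\times\s^3)/L
\]
by a free isometric action. Applied to frame bundles, the same observation produces the metrics. It also reduces Theorem~\ref{thm:B} to a brief calculation with Laurent polynomials. Besides O'Neill's formula and standard properties of equivariant K-theory, we only use the classical fact that homogeneous line bundles generate the K-ring of a flag manifold. Part~(2) of Theorem~\ref{thm:A} becomes an immediate consequence of Part~(1).

Several of the ingredients have precedents. Passing to a subgroup that contains both $K_-$ and $K_+$ is the usual way to treat non-primitive actions, see \cite{Hoe10}, and normality of $H$ in $K_\pm$ is exploited for other purposes in \cite{BP16}. We have not found the above presentation of $M$ in the literature. The use of frame bundles is taken from \cite{GZ00,AGZ22}, and the passage from K-theory to stabilized bundles from \cite{Gon17,AGZ22}. K-theory in rank difference one was studied for homogeneous spaces in \cite{GAZ21} and for biquotients by Zibrowius \cite{Zib23}. Our Proposition~\ref{prop:surjective} is a special case of his result, but we prove it directly; see Remark~\ref{rem:Zibrowius}. The further theorems of \cite{AGZ22}, on homogeneous spaces and on singular orbits of higher codimension, are not discussed here.

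\subsection*{Structure of the article}
Section~\ref{sec:geometry} contains the geometry: the biquotient structure of $M$ and the metrics on $G$-vector bundles. Section~\ref{sec:K} contains the K-theory, and ends with the proofs of Theorems~\ref{thm:B} and~\ref{thm:A}.

\section{Cohomogeneity one manifolds and non-negative curvature}\label{sec:geometry}

Throughout this section $M$ satisfies \eqref{star}. No assumption on ranks is needed.

\subsection{Preliminaries}
Let $\D\subset\cc$ be the closed unit disc. The slice theorem gives an equivariant decomposition
\begin{equation}\label{eq:discs}
M\cong (G\times_{K_-}\D)\cup_{G/H}(G\times_{K_+}\D),
\end{equation}
see \cite[Section~1]{GZ00} or \cite[Section~6.3]{AB15}. Here $K_\pm$ acts orthogonally on $\D$ and transitively on $\partial\D$, the point $1$ has isotropy group $H$, and both boundaries are identified with $G/H$ by $[g,1]\mapsto gH$.

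As $K_\pm$ is connected, it acts on $\D$ through a surjective character
\[
\chi_\pm\colon K_\pm\to U(1)\qquad\text{with kernel } H.
\]
In particular $H$ is normal in $K_\pm$. Both groups $K_\pm$ therefore lie in the identity component $N$ of the normalizer $N_G(H)$.

\begin{lemma}\label{lem:commute}
Without changing the equivariant diffeomorphism type of $M$, we may assume that the circles $K_-/H$ and $K_+/H$ commute with each other in $N/H$.
\end{lemma}

\begin{proof}
The group $N/H$ is compact and connected, so its maximal tori are conjugate. Hence there is $a\in N$ such that $K_-/H$ and $aK_+a^{-1}/H$ lie in a common maximal torus. Let $aK_+a^{-1}$ act on $\D$ through $k\mapsto\chi_+(a^{-1}ka)$. Then
\[
G\times_{K_+}\D\to G\times_{aK_+a^{-1}}\D,\qquad [g,w]\mapsto[ga^{-1},w],
\]
is an equivariant diffeomorphism, given on the boundary by $gH\mapsto ga^{-1}H$. A path from $a$ to $e$ in $N$ provides an equivariant isotopy from this boundary map to the identity. So replacing $K_+$ by $aK_+a^{-1}$ in \eqref{eq:discs} yields the same $G$-manifold.
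\end{proof}

\subsection{The biquotient structure}
Let $T^2=U(1)\times U(1)$ act coordinatewise on $\s^3\subset\cc^2$, and let $G\times T^2$ act on $G\times\s^3$ by
\begin{equation}\label{eq:action}
(g,z)\cdot(u,v)=(ug^{-1},zv).
\end{equation}
This action commutes with the action of $G$ by left translations on the first factor.

\begin{prop}\label{prop:biquotient}
There is a closed connected subgroup $L\subset G\times T^2$ of rank $\rk K_\pm+1$ which acts freely on $G\times\s^3$, and for which $(G\times\s^3)/L$ is $G$-equivariantly diffeomorphic to $M$.
\end{prop}

\begin{proof}
Let $c_\pm\colon U(1)\to K_\pm/H$ be inverse to the isomorphism induced by $\chi_\pm$. By Lemma~\ref{lem:commute} we may assume that
\[
c\colon T^2\to N/H,\qquad c(z_-,z_+)=c_-(z_-)\,c_+(z_+),
\]
is a homomorphism. Put
\[
L:=\{(g,z)\in N\times T^2 \mid gH=c(z)\}.
\]
This group is an extension of $T^2$ by $H$. So it is connected, of rank $\rk H+2=\rk K_\pm+1$.

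The group $L$ acts on $\s^3$ through $T^2$. The isotropy group at a point $(v_-,v_+)$ is
\begin{align*}
L_-&=\{(k,\chi_-(k),1)\mid k\in K_-\} &&\text{if } v_-=0,\\
L_+&=\{(k,1,\chi_+(k))\mid k\in K_+\} &&\text{if } v_+=0,
\end{align*}
and $H\times\{1\}$ otherwise. The projection to $G$ maps these three groups isomorphically onto $K_-$, $K_+$ and $H$. An element $(g,z)\in L$ with a fixed point in $G\times\s^3$ belongs to one of them and has $g=e$, so it is trivial. Thus $L$ acts freely.

Now cut $\s^3$ into the two solid tori $|v_-|\leq|v_+|$ and $|v_+|\leq|v_-|$. They are $L$-equivariantly parametrized by $L\times_{L_-}\D$ and $L\times_{L_+}\D$ via
\[
[\ell,w]\mapsto \ell\cdot\frac{(w,1)}{\sqrt{1+|w|^2}}
\qquad\text{and}\qquad
[\ell,w]\mapsto \ell\cdot\frac{(1,w)}{\sqrt{1+|w|^2}},
\]
where $L_\pm\cong K_\pm$ acts on $\D$ through $\chi_\pm$. The two maps agree on the points $[\ell,1]$, so
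\[
\s^3\cong(L\times_{L_-}\D)\cup_{L/H}(L\times_{L_+}\D).
\]
Multiply by $G$ and divide by $L$. Since $G\times_L(L\times_{L_\pm}\D)=G\times_{K_\pm}\D$ and $G\times_L(L/H)=G/H$, the result is the decomposition \eqref{eq:discs}.
\end{proof}

\subsection{Non-negative curvature}
We use O'Neill's formula \cite{ONe66} in the following form. If a compact Lie group acts freely and isometrically on a complete manifold of non-negative curvature, then the quotient metric is complete and non-negatively curved.

The next statement is known from \cite{GZ00,AGZ22}, even for disconnected isotropy groups. Under \eqref{star} it requires no gluing of metrics.

\begin{cor}\label{cor:metrics}
The manifold $M$ admits a $G$-invariant metric of non-negative curvature, and so does the total space of every smooth complex $G$-vector bundle over $M$.
\end{cor}

\begin{proof}
The product of a bi-invariant metric on $G$ and the round metric on $\s^3$ is non-negatively curved, and invariant under both $G$ and $L$. By Proposition~\ref{prop:biquotient} it descends to a metric on $M$ as required.

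Let $F$ be a complex $G$-vector bundle of rank $n$. Choose an invariant Hermitian fibre metric, and let $P$ be the bundle of unitary frames $p\colon\cc^n\to F_m$, $m\in M$. It is a closed connected manifold, on which $G\times U(n)$ acts by $(g,a)\cdot p=g\circ p\circ a^{-1}$. The orbits in $P$ are the preimages of the $G$-orbits in $M$, so orbit space and codimensions are unchanged. The isotropy group at $p$ is $\{(g,p^{-1}gp)\mid g\in G_m\}\cong G_m$, which is connected.

Hence the action on $P$ again satisfies \eqref{star}. By the first paragraph, $P$ has a $G\times U(n)$-invariant metric of non-negative curvature. Its product with the Euclidean metric descends to $F=(P\times\cc^n)/U(n)$.
\end{proof}

\section{K-theory}\label{sec:K}

\subsection{Equivariant K-theory}
Let $\Gamma$ be a compact Lie group and $X$ a compact $\Gamma$-manifold. We write $\K^*_\Gamma(X)$ for two-periodic complex equivariant K-theory and $\R(\Gamma)$ for the representation ring. Pulling back from a point defines a ring homomorphism
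\[
\alpha_\Gamma\colon\R(\Gamma)\to\K^0_\Gamma(X).
\]
If the action is free, then $\K^0_\Gamma(X)=\K^0(X/\Gamma)$, and $\alpha_\Gamma$ sends a representation $V$ to the associated bundle $(X\times V)/\Gamma$. We need five classical facts.

\begin{enumerate}
\item[(K1)] \emph{Change of groups} \cite[\S2]{Seg68}. Let $\Gamma'\subset\Gamma$ be a closed subgroup. Then $\K^*_\Gamma(X\times\Gamma/\Gamma')\cong\K^*_{\Gamma'}(X)$, and pulling back from $X$ corresponds to restricting the action. If $\Gamma'$ is normal and acts freely, then $\K^*_\Gamma(X)\cong\K^*_{\Gamma/\Gamma'}(X/\Gamma')$. If $\Gamma$ acts trivially, then $\K^*_\Gamma(X)\cong\K^*(X)\otimes\R(\Gamma)$.

\item[(K2)] \emph{The Gysin sequence}, which comes from the Thom isomorphism \cite[\S3]{Seg68}. Let $V$ be a direct sum of characters $\lambda_j\colon\Gamma\to U(1)$, with unit sphere $\s(V)$. If $\K^1_\Gamma(X)=0$, there is an exact sequence
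\[
0\to\K^1_\Gamma(X\times\s(V))\to\K^0_\Gamma(X)\xrightarrow{\prod_j(1-\lambda_j)}\K^0_\Gamma(X)\to\K^0_\Gamma(X\times\s(V))\to0,
\]
in which the surjection is the pullback.

\item[(K3)] \emph{Holomorphic induction} \cite[Proposition~4.9]{Ati68}. If $\Gamma$ is connected with maximal torus $T$, then restriction has a left inverse $\K^0_T(X)\to\K^0_\Gamma(X)$ that is natural in $X$. Naturality for $X\to\mathrm{pt}$ shows that $\alpha_\Gamma$ is surjective whenever $\alpha_T$ is.

\item[(K4)] \emph{Flag manifolds} \cite{Pit72}. Let $G$ be a compact connected Lie group with $\pi_1(G)$ torsion-free and with maximal torus $T$. Then $\R(T)\to\K^0(G/T)$ is surjective. Moreover $\K^1(G/T)=0$, as the Bruhat cells have even dimension.

\item[(K5)] \emph{Complements} \cite[Proposition~2.4]{Seg68}. Every $\Gamma$-vector bundle over $X$ embeds equivariantly into $X\times U$ for some representation $U$ of $\Gamma$. For a smooth bundle, the embedding can be made smooth by approximating and averaging.
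\end{enumerate}

\subsection{Surjectivity}
For a commutative ring $A$, an element $r\in A$ and an integer $a\neq0$,
\begin{equation}\label{eq:nzd}
1-rt^a\ \text{ is not a zero divisor in } A[t^{\pm1}].
\end{equation}
Indeed, multiplication by it preserves the lowest term of a Laurent polynomial if $a>0$, and the highest term if $a<0$. This is all the algebra that the next proof requires.

\begin{prop}\label{prop:surjective}
Let $G$ be a compact connected Lie group with $\pi_1(G)$ torsion-free. Let $L\subset G\times T^2$ be a closed connected subgroup which acts freely on $X:=G\times\s^3$ via \eqref{eq:action}. If $\rk L\geq\rk G$, then $\alpha_L\colon\R(L)\to\K^0(X/L)$ is surjective.
\end{prop}

\begin{proof}
Choose a maximal torus $T_L\subset L$, and a maximal torus $T\subset G$ that contains the projection of $T_L$. Then $T_L$ lies in $\widehat T:=T\times T^2$, and
\[
\dim\widehat T/T_L=\rk G+2-\rk L\leq2.
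\]
We compute $\K^*_{\widehat T}(X)$ and then descend to $T_L$, one circle at a time.

\smallskip
\emph{Step 1: the torus $\widehat T$.}
Write $x,y$ for the coordinate characters of $T^2$, and put $A:=\K^0(G/T)$. On $G$, the factor $T$ acts freely and the factor $T^2$ acts trivially. By (K1) and (K4), we have $\K^1_{\widehat T}(G)=0$, and $\R(\widehat T)=\R(T)[x^{\pm1},y^{\pm1}]$ surjects onto $\K^0_{\widehat T}(G)=A[x^{\pm1},y^{\pm1}]$.

Now $X=G\times\s(x\oplus y)$, and $(1-x)(1-y)$ is not a zero divisor by \eqref{eq:nzd}. So (K2) gives
\[
\K^0_{\widehat T}(X)=B:=\frac{A[x^{\pm1},y^{\pm1}]}{\big((1-x)(1-y)\big)},\qquad \K^1_{\widehat T}(X)=0,
\]
and $\R(\widehat T)\to B$ is surjective. We note that the homomorphism
\begin{equation}\label{eq:embedding}
B\to A[x^{\pm1}]\times A[y^{\pm1}],\qquad f\mapsto\big(f(x,1),f(1,y)\big),
\end{equation}
is injective. For if $f(x,1)=0$, then $f=(1-y)h$ for some Laurent polynomial $h$. If also $f(1,y)=0$, then $h(1,y)=0$ by \eqref{eq:nzd}, so $1-x$ divides $h$.

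\smallskip
\emph{Step 2: the first circle.}
Each coordinate circle of $T^2$ has a fixed point in $X$, so neither is contained in $T_L$. For each of them, choose a character of $\widehat T/T_L$ that is non-trivial on it. One of these two characters, or else their product, is non-trivial on both circles. Write that character as a power of a primitive character $\lambda$ of the torus $\widehat T/T_L$. On $\widehat T$ we then have
\[
\lambda=\lambda_0\,x^ay^b,\qquad \lambda_0\in\R(T),\quad a\neq0,\quad b\neq0.
\]
The map \eqref{eq:embedding} sends $1-\lambda$ to $(1-\lambda_0x^a,\,1-\lambda_0y^b)$. By \eqref{eq:nzd}, it follows that $1-\lambda$ is not a zero divisor in $B$.

Let $\Gamma\subset\widehat T$ be the kernel of $\lambda$, so that $\s(\lambda)=\widehat T/\Gamma$. By (K1) and (K2), the restriction $\K^0_{\widehat T}(X)\to\K^0_\Gamma(X)$ is surjective and $\K^1_\Gamma(X)=0$.

\smallskip
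\emph{Step 3: the second circle.}
Since $\lambda$ is primitive, $\Gamma/T_L$ is a torus of dimension at most one. Thus either $\Gamma=T_L$, or $\Gamma/T_L=\s(\mu)$ for a character $\mu$ of $\Gamma$. In the latter case we apply (K1) and (K2) once more, using $\K^1_\Gamma(X)=0$. In both cases $\K^0_\Gamma(X)\to\K^0_{T_L}(X)$ is surjective.

\smallskip
Altogether, the composition
\[
\R(\widehat T)\to\K^0_{\widehat T}(X)\to\K^0_\Gamma(X)\to\K^0_{T_L}(X)
\]
is surjective. It factors through $\alpha_{T_L}$, so $\alpha_{T_L}$ is surjective, and (K3) completes the proof.
\end{proof}

\begin{rem}\label{rem:Zibrowius}
Writing $\s^3=U(2)/U(1)$ identifies $X/L$ with the double coset space $L\backslash(G\times U(2))/U(1)$. Proposition~\ref{prop:surjective} can therefore also be deduced from \cite[Corollary~2]{Zib23}, which rests on a vanishing theorem for Tor groups of representation rings and on Hodgkin's spectral sequence.
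\end{rem}

\subsection{Stabilization}
We return to a manifold $M$ satisfying \eqref{star}.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Write $M=X/L$ as in Proposition~\ref{prop:biquotient}. Then $\rk L=\rk K_\pm+1\geq\rk G$. For a representation $V$ of $L$, the associated bundle $V_M:=(X\times V)/L$ is a smooth $G$-vector bundle, because the actions of $G$ and $L$ on $X$ commute. By Proposition~\ref{prop:surjective}, there are representations $V$ and $W$ of $L$ such that
\[
[E]=[V_M]-[W_M]\quad\text{in }\K^0(M).
\]
By (K5), there is a smooth $G$-vector bundle $W'$ such that $W_M\oplus W'$ is non-equivariantly trivial, say of rank $m$. Then $[E\oplus\cc^m]=[V_M\oplus W']$, which means that
\[
E\oplus\cc^{m+l}\cong V_M\oplus W'\oplus\cc^l
\]
for some $l$. The right-hand side is a smooth $G$-vector bundle.
\end{proof}

\begin{rem}
The action of $G$ is what supplies the complement $W'$. Over a general biquotient, an associated bundle need not have a complement among the associated bundles \cite{DG21}.
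\end{rem}

It remains to remove the assumption on $\pi_1(G)$. We do so by enlarging $G$ by a torus that acts trivially on $M$. This is the compact analogue of the $z$-extensions used for reductive groups, cf.\ \cite{Kot82}.

\begin{lemma}\label{lem:extension}
For every compact connected Lie group $G$, there is a surjective homomorphism $G'\to G$ whose kernel is a torus, with $G'$ compact and connected and $\pi_1(G')$ torsion-free.
\end{lemma}

\begin{proof}
Write $G=\widetilde G/Z$, where $\widetilde G$ is the product of a compact simply-connected group $G_s$ and a torus, and $Z$ is finite and central. A maximal torus $Q\subset\widetilde G$ contains $Z$. Put $G':=(\widetilde G\times Q)/Z$, with $Z$ embedded diagonally. The first projection induces a surjection $G'\to G$ with kernel isomorphic to $Q$.

The group $G_s\times\{1\}$ meets the diagonal $Z$ trivially, so it embeds in $G'$ as a normal subgroup, and $G'/G_s$ is a torus. As $G_s$ is simply-connected, $\pi_1(G')\cong\pi_1(G'/G_s)$ is free abelian.
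\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let the group $G'$ of Lemma~\ref{lem:extension} act on $M$ through $G$. The orbits do not change. The new isotropy groups are extensions of the old ones by $Q$, so they are connected, and the ranks of $G$ and $K_\pm$ all increase by $\dim Q$. Both hypotheses of the theorem are thus preserved, and we may assume that $\pi_1(G)$ is torsion-free.

If $E$ is a complex vector bundle, then by Theorem~\ref{thm:B} some $E\oplus\cc^k$ is isomorphic to a smooth $G$-vector bundle. As usual, the isomorphism can be taken to be smooth. By Corollary~\ref{cor:metrics}, the total space $E\times\rr^{2k}$ admits a metric of non-negative curvature. This proves Part~(1).

If $E$ is a real vector bundle, then $E\oplus E$ is the real bundle underlying $E\otimes_\rr\cc$. So Part~(2) follows from Part~(1).
\end{proof}

\end{document}
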